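\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\E{\mathbb E}
\def\eu{\mathrm e}

\begin{document}
\title{Matchings under distance constraints: an integrality gap below $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=(S,T;E)$ be an edge-weighted bipartite graph with $S=\{s_1,\dots,s_n\}$.
A \emph{$d$-distance $b$-matching} is an edge set that obeys the degree bounds $b$ and joins no node of $T$ to two nodes of $S$ at distance less than $d$.
Madarasi bounded the integrality gap of the natural linear program by $2-\frac2d$ when $T$ has no degree bounds.
For the cyclic version, he proved the bound $2-\frac1d$ when $2d-1$ divides $n$.
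General results on separable assignment give the approximation ratio $\frac{\eu}{\eu-1}\approx1.582$.

We prove that the non-cyclic integrality gap is at most $1.49$ for all $d$ and $b$, and give a deterministic polynomial-time algorithm with this guarantee.
This also improves the ratio $\frac32+\varepsilon$ known for the unweighted problem.
In the cyclic case, we show that the tight bound $2-\frac1d$ holds for all $n$ whenever $d\geq3$, which confirms a conjecture of Madarasi for these $d$.
\end{abstract}

\section{Introduction}
The input of the \emph{$d$-distance $b$-matching problem}~\cite{M2} consists of a bipartite graph $G=(S,T;E)$ with $S=\{s_1,\dots,s_n\}$, weights $w:E\to\R$, a positive integer $d$ and bounds $b:S\cup T\to\Z_+\cup\{\infty\}$.
We look for a heaviest set $M\subseteq E$ in which each node $v$ has degree at most $b(v)$, and $|i-j|\geq d$ holds for any two distinct edges $s_it,s_jt\in M$.
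The \emph{cyclic} problem also requires $|i-j|\leq n-d$.
The case $b\equiv1$ on $S$ and $b\equiv\infty$ on $T$ is the \emph{$d$-distance matching problem}~\cite{M1}.
One may think of $S$ as a sequence of requests, and of $T$ as a set of resources that stay occupied for $d$ time steps after each use.

\paragraph{Previous work}
Madarasi~\cite{M1} proved that the $d$-distance matching problem is NP-hard, and gave a $(\frac32+\varepsilon)$-approximation algorithm for unit weights.
In~\cite{M2}, he showed APX-hardness and proved two bounds on the integrality gap of the natural model, each with a corresponding algorithm.
The non-cyclic gap is at most $2-\frac2d$ if $d\geq2$ and $b\equiv\infty$ on $T$.
The cyclic gap is at most $2-\frac1d$ if $2d-1$ divides $n$, and this value is attained for $n=2d-1$.
He conjectured that the divisibility assumption can be dropped.
A recent account of these results is given in~\cite{JM}.

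For large $d$, a better ratio follows from the work of Fleischer, Goemans, Mirrokni and Sviridenko~\cite{FGMS} on separable assignment.
Regard each $t\in T$ as a bin and each $s\in S$ as $b(s)$ items.
The single-bin problem is solvable by dynamic programming, so their rounding is an $\frac{\eu}{\eu-1}$-approximation.
In the non-cyclic case, the constraints of one bin form an interval matrix, hence $\frac{\eu}{\eu-1}$ also bounds the integrality gap.

The same linear program serves as the benchmark in online matching with reusable resources~\cite{Delong}.
For weights on the nodes of $T$, Cheng~\cite{Cheng} recently obtained a fraction $1-\frac1\eu+2^{-21}d^{-2}$ of its optimum, even online.
We know of no earlier bound for the weighted problem that stays away from $\frac{\eu}{\eu-1}$ as $d$ grows.

Our rounding builds on known ideas.
Laying out LP values along a line and then solving a matching problem is due to Shmoys and Tardos~\cite{ST}.
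Hitting such a line with a randomly shifted lattice is systematic sampling~\cite{Madow}.
Sampling slots first and assigning jobs to them afterwards was used to pass $\frac{\eu}{\eu-1}$ in unweighted throughput maximization on identical machines~\cite{ILM,AGTW}.
Feige and Vondr\'ak~\cite{FV} passed the same barrier for the generalized assignment problem.

\paragraph{Our results}
Section~\ref{sec:line} proves that the non-cyclic integrality gap is at most $1.49$ for arbitrary $d$, $b$ and $w$, and gives a deterministic $1.49$-approximation algorithm.
This is below $\frac{\eu}{\eu-1}$, below the unweighted ratio $\frac32+\varepsilon$, and below $2-\frac2d$ for every $d\geq4$.
For $d\in\{2,3\}$ and $b\equiv\infty$ on $T$, the bound of~\cite{M2} remains better.
As a consequence, the cyclic gap and approximation ratio are at most $1.49\frac{n}{n-d+1}$.

Section~\ref{sec:cycle} proves that the cyclic gap is at most $2-\frac1d$ for all $d\geq3$, all $n$ and all $b$.
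We do not settle the conjecture completely: it stays open when $d=2$, $n<150$ and some node of $T$ has a finite degree bound.

\paragraph{Notation}
We write $\Delta(v)$ for the set of edges at $v$, $\chi_U$ for the characteristic vector of $U$, $f(A)=\sum_{a\in A}f_a$, and $u^+=\max\{u,0\}$.
The \emph{windows} are the sets $R_d(s_i)=\{s_i,\dots,s_{i+d-1}\}$, truncated at $s_n$ in the non-cyclic case and read modulo $n$ in the cyclic case.
Two distinct nodes $s,s'$ in a common window are said to \emph{conflict}, and so are the edges $st$ and $s't$.

Edges of negative weight and edges at nodes with $b(v)=0$ can be given weight zero, and missing edges can be added with weight zero.
Thus we assume that $G$ is complete bipartite, $w\geq0$, and $1\leq b(v)\leq|\Delta(v)|$ for all $v$.
For $t\in T$, we identify $\Delta(t)$ with $S$ when convenient.

\section{Integrality gap and approximation algorithms}\label{sec:line}
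This section describes a rounding scheme for both versions of the problem, and applies it to the non-cyclic one.
The natural relaxation is
\begin{equation}\label{lp}\tag{LP1}
\begin{aligned}
\max\ wx\quad\text{s.t.}\qquad x&\in\R_+^E,\\
x(\Delta(v))&\leq b(v)&&\forall v\in S\cup T,\\
\textstyle\sum_{s\in R_d(s_i)}x_{st}&\leq1&&\forall t\in T\ \ \forall i\in\{1,\dots,n\}.
\end{aligned}
\end{equation}
With cyclic windows, it is denoted by (LP1$'$).
Throughout, $x$ is an optimal solution of the program under discussion.

An \emph{offer} of $t\in T$ is a vector $y\in\R_+^{\Delta(t)}$ whose support is partitioned into at most $b(t)$ \emph{groups}, such that $y$ sums to at most $1$ on each group and edges in different groups do not conflict.
One offer from each node of $T$ gives a vector $y\in\R_+^E$, which may violate the degree bounds in $S$.
Its \emph{value} is
\[
\Phi(y)=\max\{wz:\ 0\leq z\leq y,\ z(\Delta(s))\leq b(s)\ \forall s\in S\}.
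\]
The greedy algorithm solves this problem separately at each $s$, which shows that
\begin{equation}\label{eq:phi}
\Phi(y)=\sum_{s\in S}\int_0^\infty\min\bigl\{b(s),\,y(\{e\in\Delta(s):w_e>\tau\})\bigr\}\,d\tau .
\end{equation}

\begin{lemma}\label{lem:offer}
Given offers $y$, a feasible solution of weight at least $\Phi(y)$ can be found in polynomial time.
Furthermore, if random offers satisfy
\begin{equation}\label{eq:goal}
\E\min\{b(s),y(A)\}\geq\alpha\,x(A)\qquad\text{for all }s\in S\text{ and }A\subseteq\Delta(s),
\end{equation}
then $\E\,\Phi(y)\geq\alpha\,wx$.
\end{lemma}
\begin{proof}
Replace each $t$ by one node of capacity $1$ for each of its groups.
A vector $z$ attaining $\Phi(y)$ is a fractional $b$-matching in the resulting bipartite graph, so a heaviest integer one weighs at least $\Phi(y)$.
It uses at most one edge from each group, hence it is feasible in $G$.
For the second statement, substitute~\eqref{eq:goal} into~\eqref{eq:phi}.
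\end{proof}

Independent rounding corresponds to groups of size one.
We give up an eighth of $x$ to make room for groups of two edges, each offered with value $\frac12$.
This pays off because two halves meeting at a node of $S$ cause no loss.

\begin{theorem}\label{thm:main}
For all $d$ and $b$, the integrality gap of~\eqref{lp} for the weighted $d$-distance $b$-matching problem is at most $1.49$.
A solution of weight at least $wx/1.49$ can be found deterministically in polynomial time.
\end{theorem}
\begin{proof}
Let $\alpha=\frac{100}{149}$.
For $t\in T$, put $m=x(\Delta(t))$ and cut $[0,m)$ into consecutive half-open intervals $J_{s_1t},\dots,J_{s_nt}$, where $J_e$ has length $x_e$.
Choose $\theta_t\in[0,\frac87)$ uniformly, independently for each $t$, and consider the pairs of points
\[
\bigl\{\theta_t+\tfrac{8i}7,\ \theta_t+\tfrac{8i}7+\tfrac17\bigr\},\qquad i\in\Z .
\]
Let $y_e$ be half the number of points in $J_e$, and let the edges hit by one pair form a group.

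This is an offer.
Points of different pairs are at distance at least $1$, whereas the intervals of a window form a half-open interval of length at most $1$.
So the groups are disjoint, and edges in different groups do not conflict.
A pair can meet $[0,m)$ only if its left point is in $[-\frac17,m)$.
Since $m+\frac17\leq\frac87b(t)$, there are at most $b(t)$ groups.

A half-open interval of length $\xi\leq1$ contains a left point with probability $\frac78\xi$, a right point with the same probability, and both with probability $\frac78(\xi-\frac17)^+$.
Thus half the number of points in it is a variable $Y\in\{0,\frac12,1\}$ with
\begin{equation}\label{eq:law}
\Pr(Y=\tfrac12)=\tfrac74\min\{\xi,\tfrac17\},\qquad
\Pr(Y=1)=\tfrac78(\xi-\tfrac17)^+,\qquad \E Y=\tfrac78\xi .
\end{equation}

\begin{claim}\label{cl:halves}
Let $Y_1,\dots,Y_k$ be independent variables distributed as in~\eqref{eq:law}, with parameters $\xi_1,\dots,\xi_k$ of sum $X\leq1$.
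Then $\E(1-\sum_iY_i)^+\leq1-\alpha X$.
\end{claim}
\begin{proof}
If $\xi_i>\frac23$, replace $Y_i$ by a $\{0,1\}$-valued variable of the same mean.
By convexity, this does not decrease the expectation to be bounded.
Now put
\[
p_i=\Pr(Y_i=0)>0,\qquad h_i=\Pr(Y_i=\tfrac12),\qquad \ell_i=-\ln p_i,\qquad \sigma_i=\frac{h_i}{2p_i},
\]
and let $L=\sum_i\ell_i$ and $H=\sum_i\sigma_i$.
Only the sums $0$ and $\frac12$ contribute, so
\begin{equation}\label{eq:exact}
\E\Bigl(1-\sum_iY_i\Bigr)^+=\eu^{-L}(1+H).
\end{equation}
Omitting the index $i$, we show that
\begin{equation}\label{eq:local}
\ell-\tfrac47\sigma\geq1.244\,\xi\qquad\text{and}\qquad\sigma\leq\tfrac35\ell .
\end{equation}

1) Let $0<\xi\leq\frac17$; the case $\xi=0$ is trivial.
Here $h=\frac74\xi\leq\frac14$, $p=1-h$ and $\ell\geq h+\frac{h^2}2$.
Therefore
\[
\ell-\tfrac47\sigma\geq\tfrac57h+h^2\Bigl(\frac12-\frac{2}{7(1-h)}\Bigr)\geq\tfrac54\xi,
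\qquad
\frac\sigma\ell\leq\frac1{(1-h)(2+h)}\leq\frac{16}{27}<\frac35 .
\]

2) Let $\frac17\leq\xi\leq\frac23$.
Here $h=\frac14$ and $p=\frac78(1-\xi)\in[\frac7{24},\frac34]$.
The concave function $-p\ln p$ exceeds $\frac5{24}$ at both ends of this range, so $\sigma/\ell=1/(-8p\ln p)\leq\frac35$.
Furthermore, $\ell-\frac47\sigma$ equals
\[
g(\xi)=\ln\frac{8}{7(1-\xi)}-\frac{4}{49(1-\xi)},
\]
which is convex because $1-\xi>\frac8{49}$.
We have $g(\frac27)=\ln\frac85-\frac4{35}>0.3557$ and $g'(\frac27)=1.24$, so $g(\xi)\geq1.24\xi+0.0014$.
This gives $g(\xi)\geq1.244\xi$ for $\xi\leq\frac13$.
The inequality extends to larger $\xi$, since $g'(\frac13)=\frac32-\frac9{49}>1.244$.

3) Let $\xi>\frac23$.
Here $\sigma=0$, and $\ell/\xi=-\ln(1-\frac78\xi)/\xi$ is increasing in $\xi$, hence at least $\frac32\ln\frac{12}5>1.3$.

This proves~\eqref{eq:local}.
Summing over $i$ gives $L-\frac47H\geq1.244X$ and $H\leq\frac35L$, and so
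$L-H\geq\frac{14}{23}(L-\frac47H)\geq\frac34X$.
Using $1+H\leq\eu^H$ and $1+H\leq\frac74\eu^{(4H-3)/7}$, we find that~\eqref{eq:exact} is bounded by both
\[
f_1(X)=\eu^{-3X/4}\qquad\text{and}\qquad f_2(X)=\tfrac74\eu^{-3/7-1.244X}.
\]
These functions are convex, and
\[
f_1(0)=1,\qquad \max\{f_1(0.28),f_2(0.28)\}<0.811<1-0.28\alpha,\qquad f_2(1)<0.3287<1-\alpha .
\]
Hence $f_1(X)\leq1-\alpha X$ on $[0,0.28]$, and $f_2(X)\leq1-\alpha X$ on $[0.28,1]$.
\end{proof}

We return to the theorem.
Fix $s\in S$ and $A\subseteq\Delta(s)$.
Cut each $J_e$ with $e\in A$ into $b(s)$ half-open pieces of equal length, and let $Y_{e,j}$ be half the number of points in the $j$th piece.
For fixed $j$, these variables belong to different nodes of $T$, so they are independent.
Their parameters sum to $x(A)/b(s)\leq1$.
By Claim~\ref{cl:halves},
\[
\E\min\{b(s),y(A)\}\geq\sum_{j=1}^{b(s)}\E\min\Bigl\{1,\sum_{e\in A}Y_{e,j}\Bigr\}\geq\alpha\,x(A).
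\]
Lemma~\ref{lem:offer} now gives the bound on the gap.

It remains to remove the randomness.
The offer of $t$ changes only when a point crosses an end of some $J_e$.
So it takes $O(n)$ values, and these can be listed together with their probabilities.
The integral in~\eqref{eq:phi} involves at most $|T|$ non-empty sets $A$ for each $s$.
Each $y(A)$ is a sum of independent half-integer variables, whose distribution can be computed by dynamic programming, also when some offers are already fixed.
We can therefore fix the offers one by one without decreasing the conditional expectation of $\Phi$, and then apply Lemma~\ref{lem:offer}.
\end{proof}

The result carries over to long cycles with a small loss.

\begin{theorem}\label{thm:long}
For $n\geq d$, the integrality gap of \textup{(LP1$'$)} is at most $1.49\frac{n}{n-d+1}$, and a deterministic polynomial-time algorithm achieves this ratio.
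It is less than $\frac{\eu}{\eu-1}$ when $n\geq18(d-1)$.
\end{theorem}
\begin{proof}
Deleting $d-1$ cyclically consecutive nodes of $S$ leaves a non-cyclic instance whose solutions are feasible in the cyclic one.
For one of the $n$ choices, the restriction of $x$ has weight at least $\frac{n-d+1}{n}wx$.
Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:lower}
With degree bounds on $T$, the gap of~\eqref{lp} is at least $\frac54$ already for $d=2$.
Take the edges $s_1t,s_2t,s_3t,s_1t',s_3t'$ with unit weights, and let $b(t)=2$ and $b=1$ elsewhere.
Then $x\equiv\frac12$ is feasible, but no three edges are.
So the observation in~\cite{M2} that~\eqref{lp} is exact for $d=2$ requires $b\equiv\infty$ on $T$.
\end{remark}

\section{The cyclic case without divisibility}\label{sec:cycle}
In this section, $d\geq3$ and $\alpha=\frac d{2d-1}$.
We show that a cyclic $d$-distance $b$-matching of weight at least $\alpha\,wx$ exists for every $n$.
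First we describe the constraints of a single node of $T$.
Then we treat short cycles, the case $d=3$, and the case $d\geq4$.

For $\beta\in\N$, let
\[
P_\beta=\{v\in\R_+^S:\ v(S)\leq\beta,\ v(R_d(s_i))\leq1\ \forall i\}.
\]
The restriction of $x$ to $\Delta(t)$ is a convex combination of vertices of $P_{b(t)}$.
The integer vertices are the conflict-free sets of size at most $b(t)$.
The other vertices have a circulant structure, familiar from stable sets in circular interval graphs~\cite{EOSV}.
We include a proof, whose first step goes back to~\cite{BOR}.

\begin{lemma}\label{lem:vertex}
Let $n\geq2d$.
Every non-integer vertex of $P_\beta$ has the form $\frac1q\chi_U$, where the integers $q$ and $p=|U|$ satisfy $2\leq q\leq d$, $q<p$, $q\nmid p$, and
\begin{equation}\label{eq:pq}
(q-1)n\leq p(d-1),\qquad pd\leq qn .
\end{equation}
\end{lemma}
\begin{proof}
Let $v$ be a vertex.
Extend it periodically, and let $V_i$ be its partial sums.
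If $v(S)$ is an integer, then the vector with entries $\lfloor V_i+\theta\rfloor-\lfloor V_{i-1}+\theta\rfloor$ is periodic and lies in $P_\beta$ for each $\theta\in[0,1)$.
These integer vectors average to $v$, so $v$ is integer.

Suppose that $v(S)$ is not an integer, and let $U$ be the support of $v$.
The constraint $v(S)\leq\beta$ is not tight, so the traces of the tight windows on $U$ have rank $p$.
Each trace is a proper cyclic interval of $U$ on which $v$ sums to $1$, hence no trace properly contains another.
It follows that each element of $U$ is the first element of exactly one trace.
Also, the lengths of the traces do not decrease as we go around $U$, so they all equal some $q<p$, and $q\leq d$.
The vector $\frac1q\chi_U$ solves the tight system, hence it is $v$.
As $v(S)=p/q$ is not an integer, $q\geq2$ and $q\nmid p$.

Among any $q$ consecutive elements of $U$, the last is at most $d-1$ steps after the first.
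Summing over the $p$ choices gives the first inequality.
Summing all window constraints gives the second.
\end{proof}

We say that such a vertex has \emph{type} $(p,q)$, and write $p=kq+r$ with $0<r<q$.
A window contains at most $q$ elements of $U$.
So two elements of $U$ do not conflict if both arcs between them contain at least $q-1$ further elements of $U$.
If $k=1$, then $q\geq\frac{p+1}2$, and~\eqref{eq:pq} gives
\begin{equation}\label{eq:kone}
3\leq p\leq\frac{n}{n-2d+2}.
\end{equation}

\subsection{Short cycles}
On a short cycle, each node of $T$ receives at most two edges.
This allows us to pair up the nodes of $S$ in advance.

\begin{lemma}\label{lem:short}
A solution of weight at least $\alpha\,wx$ exists if $n\leq2d$, if $n=2d+1$ and $d\geq4$, and if $(d,n)=(3,8)$.
\end{lemma}
\begin{proof}
If $n<2d$, then $x(\Delta(t))\leq\max\{1,\frac nd\}\leq\frac1\alpha$.
So $y=\alpha x$ consists of offers with one group each, and $\Phi(y)=\alpha\,wx$.

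In the other cases $2d\leq n<3d$, and conflict-free sets have at most two elements.
Let $\Pi$ be a family of disjoint non-conflicting pairs in $S$.
An \emph{option} is a one-element subset of $S$ or a member of $\Pi$.
For a vertex $v$ of $P_{b(t)}$, we assign amounts to the options as follows; options not mentioned get zero.
\begin{enumerate}
\item[1)] If $\Pi=\emptyset$, then $\{s\}$ gets $v_s/\max\{1,v(S)\}$.
\item[2)] If $\Pi\neq\emptyset$ and $v(S)\leq2$, then each pair $\{s,s'\}\in\Pi$ inside the support of $v$ gets $v_s=v_{s'}$. For every node $s$ outside these pairs, $\{s\}$ gets $v_s/2$.
\item[3)] If $\Pi\neq\emptyset$ and $v(S)>2$, then $v$ has some type $(p,q)$. If $j$ pairs of $\Pi$ lie inside its support, each of them gets $\min\{\frac1q,\frac1j\}$.
\end{enumerate}
The amounts sum to at most $1$.
The options containing $s$ get at most $v_s$ in total, and the three options inside $\{s,s'\}\in\Pi$ get at most $\frac12(v_s+v_{s'})$.
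Pairs are used only if $v(S)>1$, and then $b(t)\geq2$.

For each $t$, average these amounts according to the convex decomposition of $x$ on $\Delta(t)$.
We obtain a fractional assignment of options to $T$ with three properties.
Each $t$ receives at most one option.
Each unpaired node $s$ is used at most $b(s)$ times.
For each $\{s,s'\}\in\Pi$, named so that $b(s)\leq b(s')$, the options containing $s$ are used at most $b(s)$ times, and all three options together at most $b(s')$ times.
These constraints form two laminar families, so their matrix is totally unimodular~\cite{Frank}.
Integer assignments are feasible solutions of our problem.
Hence some solution is at least as heavy as the fractional assignment.

Now let $\Pi$ be random.
Say that $v$ has \emph{efficiency} $\rho$ if, for every $s$, the options containing $s$ get at least $\rho v_s$ in expectation.
It suffices to achieve efficiency $\alpha$ for all non-zero vertices.
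We take $\Pi=\emptyset$ with probability $\gamma$, and otherwise choose $\Pi$ as follows.

For $n=2d$, let $\gamma=\frac23$ and take the $d$ antipodal pairs.
By~\eqref{eq:pq} and~\eqref{eq:kone}, all types have $k=1$ and $p\leq d$, so $\frac qp\geq\frac{d+1}{2d}$.

For $n=2d+1$, let $\gamma=\frac23$.
The non-conflicting pairs form a cycle of length $2d+1$, and we take a uniformly random maximum matching of it.
Types with $k=1$ again have $p\leq d$.
By~\eqref{eq:pq}, the only other type is $(2d+1,d)$.

For $(d,n)=(3,8)$, let $\gamma=\frac15$.
The non-conflicting pairs form an $8$-cycle and a perfect matching.
Split them into three perfect matchings, and take one of these uniformly.
By~\eqref{eq:pq}, the types are $(5,2)$ and $(8,3)$.
For type $(5,2)$, we have $j\leq2$, and each node of $U$ has two non-conflicting partners in $U$.
So it is paired inside $U$ with probability at least $\frac23$.

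This gives the following efficiencies.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|c|c}
\text{case}&\text{vertex}&\Pi=\emptyset&\Pi\neq\emptyset&\text{overall}\\\hline
n\in\{2d,2d+1\}&\text{one node, or }k=1&\frac{d+1}{2d}&\frac12&\frac12+\frac1{3d}\\
n=2d&\text{two nodes}&\frac12&1&\frac23\\
n=2d+1&\text{two nodes}&\frac12&\frac12+\frac d{4d+2}&\frac12+\frac d{12d+6}\\
&\text{type }(2d+1,d)&\frac d{2d+1}&\frac{2d}{2d+1}&\frac{4d}{6d+3}\\\hline
(d,n)=(3,8)&\text{one node}&1&\frac12&\frac35\\
&\text{two nodes}&\frac12&\frac23&\frac{19}{30}\\
&\text{type }(5,2)&\frac25&\frac23&\frac{46}{75}\\
&\text{type }(8,3)&\frac38&\frac34&\frac{27}{40}
\end{array}
\]
Every entry of the last column is at least $\alpha=\frac12+\frac1{4d-2}$; the third and fourth rows use $d\geq4$.
\end{proof}

\subsection{The case $d=3$}
Windows have only three elements here, so we can afford to raise the small coordinates of $x$ relative to the large ones.

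\begin{lemma}\label{lem:three}
A solution of weight at least $\frac35wx$ exists if $d=3$, $n\geq7$ and $n\neq8$.
\end{lemma}
\begin{proof}
Let $\psi(\xi)=1-(\frac25)^\xi$.
This function is concave and increasing, and $\frac35\xi\leq\psi(\xi)\leq\xi$ on $[0,1]$.
Fix $t\in T$.
We construct a random conflict-free set $I$ with $\Pr(s\in I)=\psi(x_{st})$ and $|I|\leq b(t)$.

Since $\frac{15}4\psi(\frac13)<1$, the vector with entries $\frac54\psi(x_{st})$ lies in $P_n$.
Write it as the expectation of a random vertex $v$.
If $v$ is integer, take its support.
If $v$ has type $(p,q)$, start at a uniformly random element of $U$ and take every $q$th element, $k$ in total.
This set is conflict-free, and contains $s$ with probability $\frac{kq}pv_s$.

By~\eqref{eq:kone}, we have $k\geq2$, so $\frac{kq}p\geq\frac45$ if $q=2$.
If $q=3$, then $p=n$ by~\eqref{eq:pq}, so $\frac{kq}p$ is $\frac67$ for $n=7$ and at least $\frac9{11}$ for $n\geq9$.
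Thus $s$ is chosen with probability at least $\psi(x_{st})$, and random deletions give equality.

Among the distributions on conflict-free sets with these marginals, take one minimizing $\E|I|^2$.
Suppose that it uses sets $I,J$ with $|I|\geq|J|+2$.
The nodes conflicting with a given node lie in two windows, so the bipartite conflict graph between $I\setminus J$ and $J\setminus I$ has maximum degree at most two.
Some component therefore has exactly one more node in $I$ than in $J$.
Exchanging it keeps the marginals and decreases $\E|I|^2$, a contradiction.
So the sizes differ by at most one.
As $\E|I|\leq x(\Delta(t))\leq b(t)$, all of them are at most $b(t)$.

Let each $t$ offer its vector $\chi_I$, independently.
It remains to check~\eqref{eq:goal}.
The variable $y(A)$ is a sum of independent Bernoulli variables with means $\psi(x_e)$.
If two arguments $\xi,\xi'$ lie strictly between $0$ and $1$, replace them by $\min\{1,\xi+\xi'\}$ and $(\xi+\xi'-1)^+$.
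The sum of the two variables keeps its probability of being zero, and its mean does not increase, by concavity.
So it becomes stochastically no larger.
After finitely many steps, at most $\lceil x(A)\rceil\leq b(s)$ arguments are non-zero.
The truncation at $b(s)$ then has no effect, and the mean is at least $\frac35x(A)$.
\end{proof}

\subsection{The case $d\geq4$}
Here we compare the offers with compound Poisson variables.
Let $c(u)=\frac{2u}{1+u}$.
For a finite set $K\subseteq(0,1]$, a \emph{Poisson sum over $K$} is a variable $Z=\sum_{u\in K}uN_u$, where the $N_u$ are independent Poisson variables with means $\lambda_u\geq0$.
Its \emph{rate} is $\sum_u\lambda_uc(u)$.

Keeping each jump of $Z$ independently with probability $\tau$ gives a Poisson sum $Z_\tau$ with means $\tau\lambda_u$.
Since $\min\{1,Z_\tau\}\geq Z_\tau/\max\{1,Z\}$, we have
\begin{equation}\label{eq:thin}
\E\min\{1,Z_\tau\}\geq\tau\,\E\min\{1,Z\}.
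\end{equation}

\begin{lemma}\label{lem:poisson}
Let $\Lambda>0$.
Suppose that the offers are independent, take values in $K\cup\{0\}$, and satisfy $\E\,c(y_e)\geq\Lambda x_e$ for all $e$.
If $\E(1-Z)^+\leq1-\alpha$ for every Poisson sum $Z$ over $K$ of rate $\Lambda$, then~\eqref{eq:goal} holds.
\end{lemma}
\begin{proof}
We use a standard convex-order comparison.
If $\varphi$ is concave and $X_1,X_2,\dots$ are independent copies of a non-negative variable, then $j\mapsto\E\,\varphi(X_1+\dots+X_j)$ is concave.
Replace each $y_e$ with $e\in A$ by the sum of a Poisson number, of mean $1$, of independent copies of $y_e$.
By Jensen's inequality, this does not increase $\E\min\{b(s),y(A)\}$.

The total is now a Poisson sum of rate at least $\Lambda x(A)$, and we may thin it to exactly this rate.
It is then the sum of $b(s)$ independent copies of $Z_\tau$, where $Z$ has rate $\Lambda$ and $\tau=x(A)/b(s)\leq1$.
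Truncate each copy at $1$ and apply~\eqref{eq:thin}.
\end{proof}

\begin{lemma}\label{lem:large}
A solution of weight at least $\alpha\,wx$ exists if $d\geq4$ and $n\geq2d+2$.
\end{lemma}
\begin{proof}
Each $t$ independently draws a vertex $v$ of $P_{b(t)}$ whose expectation is the restriction of $x$ to $\Delta(t)$.
If $v$ is integer, then $t$ offers $v$, and $c(y_{st})=v_s$.

Let $v$ have type $(p,q)$ with $k\geq2$, and put $r'=\min\{r,2\}$.
Place $k\leq b(t)$ groups of consecutive elements around $U$, of which $r'$ have size two and the others size one, with at least $q-1$ unused elements after each group.
This is possible because $kq+r'\leq p$.
Rotate the pattern uniformly along $U$.
Offer $1$ on the groups of size one, and $\frac12$ on each element of the other groups.
As $c(\frac12)=\frac23$, we get
\begin{equation}\label{eq:ratio}
\E[c(y_{st})\mid v]=\frac{k+r'/3}{k+r/q}\,v_s .
\end{equation}
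Types with $k=1$ satisfy $3\leq p\leq\frac{d+1}2$ by~\eqref{eq:kone}.
Their offers depend on $n$.

\medskip
1) Let $n>\frac52(d-1)$.
If $k=1$ and $q\geq3$, then~\eqref{eq:pq} gives $n\leq\frac{2q-1}{q-1}(d-1)\leq\frac52(d-1)$.
So the only type with $k=1$ is $(3,2)$, and it requires $d\geq5$.
For this type, offer $\frac12$ on two random elements of $U$, as one group.
Then $\E[c(y_{st})\mid v]=\frac89v_s$.

The fraction in~\eqref{eq:ratio} is at least $\frac{14}{15}$ if $r=1$, and at least $\frac89$ if $r\geq2$.
If $r\geq2$ and $d=4$, then $r/q\leq\frac34$, and the fraction is at least $\frac{32}{33}$.
So we can use $K=\{\frac12,1\}$, with $\Lambda=\frac{14}{15}$ for $d=4$ and $\Lambda=\frac89$ for $d\geq5$.
For a Poisson sum of rate $\Lambda$, write $\lambda=\lambda_{1/2}$.
Then
\[
\E(1-Z)^+=\eu^{-\Lambda-\lambda/3}\bigl(1+\tfrac\lambda2\bigr)\leq\tfrac32\eu^{-\Lambda-1/3}.
\]
The right side is less than $0.423<\frac37$ for $d=4$, and less than $0.442<\frac49$ for $d\geq5$.
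In both cases it is at most $1-\alpha$, so Lemmas~\ref{lem:poisson} and~\ref{lem:offer} apply.

\medskip
2) Let $n\leq\frac52(d-1)$, which forces $d\geq9$.
By~\eqref{eq:pq}, $p/q<\frac52$.
So types with $k\geq2$ have $k=2$ and $r/q<\frac12$.
Hence $r/q\leq r'/3$, and the fraction in~\eqref{eq:ratio} is at least $1$.
For $k=1$, offer $\frac1p\chi_U$ as one group, and note that $c(\frac1p)=\frac2{p+1}\geq\frac1q$.
So we can use $\Lambda=1$ and $K\subseteq[\delta,\frac12]\cup\{1\}$, where $\delta=\frac2{d+1}\leq\frac15$.

First let $Z$ have rate $1$ and $\lambda_1=0$.
The numbers $\lambda_uc(u)$ form a probability distribution on $[\delta,\frac12]$.
Let $\mu_1,\mu_2$ be its first two moments.
Then $\E Z=\frac{1+\mu_1}2$ and $\operatorname{Var}Z=\frac{\mu_1+\mu_2}2$.
The Cauchy--Schwarz inequality gives the mean--variance bound of Scarf~\cite{Scarf},
\[
\E(1-Z)^+\leq\frac{\E(1-Z)+\sqrt{\E(1-Z)^2}}2=\frac{1-\mu_1+\sqrt{1+2\mu_2+\mu_1^2}}4 .
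\]
From $(u-\delta)(\frac12-u)\geq0$ we get $2\mu_2\leq(1+2\delta)\mu_1-\delta$.
So the expression under the last root is at most $(\mu_1+\frac12+\delta)^2+C$, where $C=1-\delta-(\frac12+\delta)^2>0$.
The resulting bound is decreasing in $\mu_1$, and at $\mu_1=\delta$ it gives
\[
\E(1-Z)^+\leq\frac{1-\delta+\sqrt{1+3\delta^2}}4\leq\frac12-\frac\delta4+\frac{3\delta^2}8
=\frac12-\frac{d-2}{2(d+1)^2}\leq\frac12-\frac{7\zeta}6 .
\]
Here $\zeta=\alpha-\frac12=\frac1{4d-2}$, and the last step is equivalent to $5d^2-44d+5\geq0$, which holds for $d\geq9$.

Now let $Z$ have rate $1$ and $\lambda_1=z\in[0,1]$.
Applying~\eqref{eq:thin} to the jumps smaller than $1$, we obtain
\[
\E(1-Z)^+\leq\eu^{-z}\Bigl(1-(1-z)\bigl(\tfrac12+\tfrac{7\zeta}6\bigr)\Bigr).
\]
Since $\eu^z\geq1+z+\frac{z^2}2$, this is at most $\frac12-\zeta=1-\alpha$ provided that
\[
\frac\zeta6-\frac{13\zeta}6z+\frac{1-2\zeta}4z^2\geq0 .
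\]
The discriminant is $\zeta(181\zeta-6)/36$, which is negative because $\zeta\leq\frac1{34}$.
Lemmas~\ref{lem:poisson} and~\ref{lem:offer} finish the proof.
\end{proof}

We can now remove the divisibility assumption.

\begin{theorem}\label{thm:cyclic}
For every $d\geq3$, every $n$ and every $b$, the integrality gap of \textup{(LP1$'$)} for the weighted cyclic $d$-distance $b$-matching problem is at most $2-\frac1d$.
For each $d$, this is the best bound independent of $n$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:short}, \ref{lem:three} and~\ref{lem:large} cover all pairs $(d,n)$.
Tightness is shown by the example in~\cite{M2}: a star with $n=2d-1$, unit weights and no bound at its center has integer optimum $1$, while $x\equiv\frac1d$ is feasible.
\end{proof}

\begin{remark}\label{rem:two}
For $d=1$, the program is integer.
For $d=2$ and $n\leq3$, the first paragraph of the proof of Lemma~\ref{lem:short} gives the conjectured bound $\frac32$.
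For $d=2$ and $n\geq150$, it follows from Theorem~\ref{thm:long}.
If $d=2$ and $b\equiv\infty$ on $T$, then the non-cyclic gap is $1$ by~\cite[Theorem~2]{M2}, so deleting one node gives the bound $\frac n{n-1}\leq\frac32$ for all $n\geq3$.
\end{remark}

\section{Open questions}
By Theorem~\ref{thm:main} and Remark~\ref{rem:lower}, the worst integrality gap of~\eqref{lp} lies between $1.25$ and $1.49$.
What is its exact value?
Our analysis keeps the split inside each group fixed, although the final matching is free to change it.
Accounting for this freedom may lower the upper bound.

In the cyclic case, the conjectured bound is still open for $d=2$ with finite bounds on $T$, for the finitely many $n$ covered neither by Remark~\ref{rem:two} nor by~\cite{M2}.
We also do not know whether a stronger relaxation gives an approximation ratio below $\frac{\eu}{\eu-1}$ on cycles of every length.

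\end{document}
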